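\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Ax}{\mathsf{axis}}
\newcommand{\BS}{\mathsf{BS}}

\begin{document}

\title{Exponent equations in graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group is knapsack semilinear if the solution sets of its exponent equations are effectively semilinear. Figelius and Lohrey gave a condition under which this property passes to an HNN-extension whose stable letter centralizes the associated subgroup. We prove a transfer theorem for finite graphs of groups that contains their theorem and allows the stable letters to act non-trivially. For virtually polycyclic edge groups we obtain a complete answer. If the vertex groups are knapsack semilinear, then either the fundamental group is knapsack semilinear, or solvability of systems of exponent equations is undecidable in it. The second case occurs exactly if some element commensurates a free abelian subgroup of finite rank and acts on it with infinite order. In particular, amalgamated products over virtually cyclic subgroups always preserve knapsack semilinearity. We also determine the closed orientable $3$-manifolds with a knapsack semilinear fundamental group, and we obtain a CAT(0) group with an undecidable knapsack problem.
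\end{abstract}

\maketitle

\section{Introduction}

An exponent equation over a finitely generated (f.g.) group $G$ has the form
\begin{equation}\label{eq-exp}
v_0 u_1^{x_1} v_1 \cdots u_k^{x_k} v_k = 1 .
\end{equation}
The $u_i$ and $v_i$ belong to $G$, and the unknowns $x_i$ are natural numbers. Deciding solvability of one such equation with pairwise different unknowns is the knapsack problem of Myasnikov, Nikolaev and Ushakov \cite{MNU}. If a semilinear description of the solution set of \eqref{eq-exp} can always be computed, then $G$ is called \emph{knapsack semilinear}, and one can even decide solvability of systems of exponent equations. Hyperbolic groups \cite{Loh} and virtually special groups \cite{FLZ} have this property. The Heisenberg group \cite{KLZ} and the Baumslag--Solitar group $\BS(1,2)$ \cite[Theorem~E.1]{BGZ} do not: in both, solvability of systems is undecidable.

The last two groups are HNN-extensions of abelian groups. This raises the question which HNN-extensions
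\begin{equation}\label{eq-HNN}
H = \langle G,t \mid t^{-1}at = \varphi(a)\ (a \in A)\rangle, \qquad \varphi \colon A \to B,
\end{equation}
of a knapsack semilinear group $G$ are knapsack semilinear. Figelius, Lohrey and Zetzsche \cite{FLZ} showed that $H$ is knapsack semilinear if $A$ is finite, and they proved the same for amalgamated products over finite subgroups. Figelius and Lohrey \cite{FL} allowed infinite $A$, provided that $\varphi$ is the identity and $G$ is knapsack semilinear relative to $A$. Bier and Bogopolski \cite{BB} reduced exponent equations in a group that acts acylindrically on a hyperbolic space to equations with elliptic $u_i$ and equations over virtually cyclic groups. They deduced that semilinearity of solution sets passes from the peripheral subgroups to a relatively hyperbolic group.

Our first result (Theorem~\ref{thm-main}) requires neither that $\varphi$ is the identity nor that the action on the Bass--Serre tree is acylindrical. It states that $H$ is knapsack semilinear under two conditions.
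\begin{itemize}
\item The maps $\varphi$ and $\varphi^{-1}$ are \emph{semilinear}, i.e., they can be evaluated on exponent expressions (Definition~\ref{def-semilinear}). This is automatic if $A$ and $B$ are virtually polycyclic, or virtual retracts of $G$, or quasiconvex in a hyperbolic group $G$.
\item The extension is \emph{virtually inner}: a power of each hyperbolic element acts on the stabilizer of the corresponding segment of its axis in the same way as an element of a vertex group (Definition~\ref{def-inner}). This condition is purely algebraic and need not hold effectively.
\end{itemize}
For $\varphi = \mathrm{id}$ the first condition is the hypothesis of \cite{FL} and the second one always holds, so we recover the main theorem of \cite{FL}. We work with finite graphs of groups throughout, which also covers amalgamated products.

In the second part we turn this into a characterization. Call a group \emph{strongly balanced} if, whenever an element $u$ commensurates a subgroup $K \cong \Z^r$, a positive power of $u$ centralizes a finite-index subgroup of $K$. We show that solvability of systems of exponent equations is undecidable in \emph{every} f.g.~group that is not strongly balanced (Theorem~\ref{thm-undec}). For virtually polycyclic edge groups there is no other obstruction (Theorem~\ref{thm-dichotomy}):
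\begin{quote}
\emph{The fundamental group $H$ of a finite graph of f.g.~groups with virtually polycyclic edge groups is knapsack semilinear if and only if the vertex groups are knapsack semilinear and $H$ is strongly balanced.}
\end{quote}
Consequently, knapsack semilinear groups are closed under amalgamated products over virtually cyclic subgroups, with no further hypothesis. This closure fails over $\Z^2$. Further applications concern $3$-manifold groups, free-by-cyclic groups and CAT(0) groups.

One might hope that the characterization holds for all edge groups, as long as the edge maps are semilinear. Section~\ref{sec-limits} shows that it is false for metabelian edge groups and, by a result of Bondarenko \cite{Bon}, for free edge groups. For arbitrary edge groups our transfer theorem remains a sufficient condition only.

\section{Preliminaries}

\subsection{Semilinear sets}

We let $\N = \{0,1,2,\ldots\}$ and write $\bar x$ for a tuple of variables over $\N$. A subset of $\N^k$ is \emph{semilinear} if it is a finite union of sets $b + \N p_1 + \cdots + \N p_l$ with $b,p_i \in \N^k$. These are the sets definable in Presburger arithmetic, the first-order theory of $(\N,+)$. The translation between the two descriptions is effective, and Presburger sentences are decidable; see \cite{Haa}. We call a condition on $\bar x$ \emph{effectively semilinear} if an equivalent Presburger formula can be computed from the data in the condition.

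\subsection{Trees}

We refer to \cite{Ser} for groups acting on trees. Let $H$ act without inversions on a tree $T$ with path metric $d$. The oriented segment from a vertex $p$ to a vertex $q$ is $[p,q]$, and $H_p$ is the stabilizer of $p$. Stabilizers of segments are always pointwise stabilizers, so the stabilizer of $[p,q]$ is $H_p \cap H_q$.

For $u \in H$ let $\|u\| = \min_p d(p,up)$. For every vertex $o$, the minimum is attained on $[o,uo]$. The element $u$ is \emph{elliptic} if $\|u\|=0$ and \emph{hyperbolic} otherwise. In the latter case, the vertices attaining the minimum form a line $\Ax(u)$, which $u$ translates by $\|u\|$. We need two elementary facts.

\begin{lem}\label{lem-tree}\leavevmode
\begin{enumerate}
\item[(a)] Let $d(w,a) \le D$ and $d(w',b) \le D$. Every edge of $[w,w']$ that is neither among the first $D$ nor among the last $D$ edges lies on $[a,b]$, with the same orientation.
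\item[(b)] Let $w_0,\ldots,w_n$ be vertices with $n \ge 1$ and $w_n = w_0$. For $0<i<n$ let $\gamma_i$ be the length of $[w_i,w_{i-1}] \cap [w_i,w_{i+1}]$, and put $\gamma_0=\gamma_n=0$. Then $d(w_{i-1},w_i) \le \gamma_{i-1}+\gamma_i$ for some $1 \le i \le n$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the edge lies neither on $[w,a]$ nor on $[w',b]$. Hence it separates $\{w,a\}$ from $\{w',b\}$. If (b) fails, delete the first $\gamma_{i-1}$ and the last $\gamma_i$ edges from each $[w_{i-1},w_i]$. The remaining segments have positive length and form a closed path without backtracking, which is impossible.
\end{proof}

\section{Knapsack and exponent equations}

Elements of a f.g.~group $G$ are given by words over a fixed finite generating set. An \emph{exponent expression} over $G$ is a formal product $e = v_0u_1^{x_1}v_1\cdots u_k^{x_k}v_k$ with $k \ge 0$, \emph{bases} $u_i \in G$, \emph{coefficients} $v_i \in G$, and variables $x_i$ that need not be distinct. We write $e(\bar x) \in G$ for its value at $\bar x$. Products and inverses of exponent expressions are again exponent expressions.

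Following \cite{FL}, we say that $G$ is \emph{knapsack semilinear relative to} $S \subseteq G$ if the condition $e(\bar x) \in S$ is effectively semilinear, where $e$ is the input. For $S=\{1\}$ we say that $G$ is \emph{knapsack semilinear}. It suffices to check this for expressions with pairwise distinct variables, since one can rename the occurrences of a variable and then equate them. Knapsack semilinearity is inherited by f.g.~subgroups, and it is preserved by finite extensions, free products and direct products \cite{FLZ}.

\begin{defi}\label{def-semilinear}
Let $G$ and $G'$ be f.g.~groups and $A \le G$. A homomorphism $\varphi \colon A \to G'$ is \emph{semilinear} if from an exponent expression $e(\bar x)$ over $G$ one can compute an exponent expression $e'(\bar y)$ over $G'$ and a Presburger formula $\Theta(\bar x,\bar y)$ such that
\begin{itemize}
\item $e(\bar x) \in A$ if and only if $\Theta(\bar x,\bar y)$ holds for some $\bar y$, and
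\item $\Theta(\bar x,\bar y)$ implies $\varphi(e(\bar x)) = e'(\bar y)$.
\end{itemize}
\end{defi}

The inclusion $A \to G$ is semilinear if and only if $G$ is knapsack semilinear relative to $A$; for the ``if'' direction take $e'=e$. For many subgroups all homomorphisms are semilinear.

\begin{lem}\label{lem-semilinear}
Let $G$ be knapsack semilinear and $A \le G$. Every homomorphism $\varphi$ from $A$ to a f.g.~group is semilinear in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is virtually polycyclic;
\item[(ii)] $A$ is a virtual retract, i.e., a retract of a finite-index subgroup of $G$;
\item[(iii)] $G$ is hyperbolic and $A$ is quasiconvex.
\end{enumerate}
\end{lem}

\begin{proof}
In all cases $A$ is f.g. Given $e = v_0u_1^{x_1}v_1\cdots u_k^{x_k}v_k$, we compute elements $a_1,\ldots,a_l$, as words over generators of $A$, such that $f = a_1^{y_1}\cdots a_l^{y_l}$ satisfies
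\begin{equation}\label{eq-cover}
\forall \bar x\, \bigl( e(\bar x) \in A \ \Rightarrow\ \exists \bar y : e(\bar x) = f(\bar y) \bigr).
\end{equation}
We can then take for $\Theta$ the effectively semilinear condition $e(\bar x)=f(\bar y)$, and $e' = \varphi(a_1)^{y_1}\cdots\varphi(a_l)^{y_l}$. Note that it suffices to cover the values of $e$ in $A$ by the values of finitely many exponent expressions over $A$. To get $f$, concatenate these expressions and give each base and each coefficient an exponent variable of its own.

In case (i), the group $A$ is a product of finitely many cyclic subgroups, so a single $f$ works for all $e$.

In case (ii), let $\rho \colon G_0 \to A$ be the retraction, and let $N \le G_0$ be normal of finite index $n$ in $G$. Substitute $x_i = nx_i'+r_i$ with $0 \le r_i<n$ and move the coefficients to the right by conjugation. This gives finitely many expressions $w_1^{x_1'}\cdots w_k^{x_k'}w$ with all $w_i \in N$. If such an expression has a value in $A$, then $w \in G_0$ and the value equals $\rho(w_1)^{x_1'}\cdots\rho(w_k)^{x_k'}\rho(w)$.

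In case (iii), $G$ is knapsack semilinear relative to $A$ by \cite[Section~6]{FL}. Hence \eqref{eq-cover} can be decided for each candidate $f$, and we only have to show that a suitable $f$ exists. We may assume $k \ge 1$. Let $g = e(\bar x) \in A$, put $g_i = v_0u_1^{x_1}\cdots u_{i-1}^{x_{i-1}}v_{i-1}$, and take a geodesic from $1$ to $g$ in the Cayley graph. Cyclic subgroups are quasiconvex, and geodesic polygons with a fixed number of sides are uniformly slim. So there is a $\kappa$, independent of $\bar x$, such that each vertex of the geodesic is within distance $\kappa$ of $A$ and within distance $\kappa$ of one of the $k$ cosets $g_i\langle u_i\rangle$.

Starting at $1$, choose a coset within distance $\kappa$ of the current vertex. Go to the last vertex of the geodesic within distance $\kappa$ of this coset, and then one edge further unless $g$ has been reached. Repeat this until $g$ is reached. No coset is chosen twice, so the geodesic is cut into at most $k$ pieces. Moving the cut points to nearby elements of $A$ writes $g$ as a product of at most $k$ elements from sets $A \cap c\langle u_i\rangle c'$, where $c$ and $c'$ have length at most $2\kappa+1$. There are finitely many such sets, and each is empty or a coset of the cyclic group $A \cap c\langle u_i\rangle c^{-1}$. Thus $f$ exists.
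\end{proof}

\section{HNN-extensions and graphs of groups}

A finite \emph{graph of groups} $\GG$ is based on a finite connected graph, in which every oriented edge $\eta$ has a reverse $\bar\eta \ne \eta$. Each vertex $\nu$ carries a f.g.~\emph{vertex group} $G_\nu$. Each edge $\eta$ from $\nu$ to $\nu'$ carries an \emph{edge group} $A_\eta \le G_\nu$ and an isomorphism $\varphi_\eta \colon A_\eta \to A_{\bar\eta} \le G_{\nu'}$, where $\varphi_{\bar\eta}=\varphi_\eta^{-1}$. Consider the group generated by the $G_\nu$ and letters $t_\eta$, subject to
\[
t_{\bar\eta}=t_\eta^{-1}, \qquad t_\eta^{-1}at_\eta = \varphi_\eta(a) \quad (a \in A_\eta).
\]
A \emph{path} from $\nu_0$ to $\nu_r$ is a product $g_0t_{\eta_1}g_1\cdots t_{\eta_r}g_r$, where $\eta_i$ leads from $\nu_{i-1}$ to $\nu_i$ and $g_i \in G_{\nu_i}$. The elements represented by closed paths at a fixed base vertex form the f.g.~group $H = \pi_1(\GG)$. A single loop gives the HNN-extension \eqref{eq-HNN}, and a single edge with distinct ends gives an amalgamated product.

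A \emph{pin} in a path is a factor $t_{\bar\eta}\,g\,t_\eta$ with $g \in A_\eta$. It can be replaced by $\varphi_\eta(g)$. Britton's lemma says that the vertex groups embed, and that a closed path at $\nu$ with $r \ge 1$ contains a pin if it represents an element of $G_\nu$ \cite[I.5.2]{Ser}.

The group $H$ acts on the Bass--Serre tree $T$. Its vertices are the cosets $gG_\nu$, labelled by $\nu$, where $g$ is a path from the base vertex to $\nu$. The vertex $gG_\nu$ has stabilizer $gG_\nu g^{-1}$, and the edge stabilizers are conjugates of the edge groups. The segment from $gG_\nu$ to $g'G_{\nu'}$ can be read off from the prefixes of a path without pins that represents $g^{-1}g'$. We fix a vertex $o$ of $T$.

We call $\GG$ \emph{semilinear} if all vertex groups are knapsack semilinear and all maps $\varphi_\eta \colon A_\eta \to G_{\nu'}$ are semilinear. In that case, Definition~\ref{def-semilinear} for expressions without variables lets us detect and remove pins. So we can compute segments and distances in $T$. By inspecting $[o,uo]$ we can also compute $\|u\|$, together with a fixed vertex of $u$ or a vertex on $\Ax(u)$.

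\begin{defi}\label{def-inner}
The graph of groups $\GG$ is \emph{virtually inner} if for every hyperbolic $u \in H$ and every vertex $p$ on $\Ax(u)$ there are $m \ge 1$ and $c \in H_p$ such that
\[
u^{-m}ku^m = c^{-1}kc \quad \text{for all } k \in H_p \cap H_{u^mp}.
\]
\end{defi}

\begin{lem}\label{lem-inner}
The graph of groups $\GG$ is virtually inner in each of the following cases:
\begin{enumerate}
\item[(a)] every vertex stabilizer is a retract of $H$;
\item[(b)] every axis contains a segment whose stabilizer is finite or central in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $\rho \colon H \to H_p$ be a retraction. If $k \in H_p \cap H_{up}$, then $k$ and $u^{-1}ku$ lie in $H_p$. Hence $u^{-1}ku = \rho(u)^{-1}k\rho(u)$, and we take $m=1$, $c=\rho(u)$.

For (b), consider the descending chain $K_n = H_p \cap H_{u^np}$. For large $n$ the segment $[p,u^np]$ contains a translate of the given segment by a power of $u$. So $K_n$ is central or finite. In the central case take $m=n$ and $c=1$. In the finite case the chain becomes constant, with value $P$ say. From $K_{n+1} \le uK_nu^{-1}$ we get $P = uPu^{-1}$. Take for $m$ a large multiple of $|\mathrm{Aut}(P)|$ and $c=1$.
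\end{proof}

\section{Knapsack semilinearity of graphs of groups}

In this section $\GG$ is a semilinear graph of groups and $H=\pi_1(\GG)$. An exponent expression over $H$ is \emph{elliptic} if all its bases are elliptic; the coefficients are arbitrary. We first deal with elliptic expressions and then remove the hyperbolic bases one at a time.

\begin{lem}\label{lem-elliptic}
For an elliptic expression $e$ and vertices $p,q$ of $T$, the conditions $e(\bar x)=1$ and $e(\bar x)p=q$ are effectively semilinear.
\end{lem}

\begin{proof}
Each base can be written effectively as $gkg^{-1}$, where $g$ is a path and $k$ lies in a vertex group. Its power then becomes $gk^xg^{-1}$. Let $p=hG_\nu$ and $q=h'G_{\nu'}$. The condition $ep=q$ means that $\nu=\nu'$ and $h'^{-1}eh \in G_\nu$. It therefore suffices to treat the conditions $E=1$ and $E \in G_\nu$ for a closed path
\[
E = e_0t_{\eta_1}e_1\cdots t_{\eta_r}e_r
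\]
at $\nu$, in which each $e_i$ is an exponent expression over the appropriate vertex group.

Let $S$ be $\{1\}$ or $G_\nu$. We use induction on $r$. The case $r=0$ holds because $G_\nu$ is knapsack semilinear. Let $r \ge 1$. For each $0<i<r$ with $\eta_i=\bar\eta_{i+1}$, apply Definition~\ref{def-semilinear} to $\varphi_{\eta_{i+1}}$ and $e_i$, obtaining $e_i'(\bar y)$ and $\Theta_i$. Let $E_i$ arise from $E$ by replacing $t_{\eta_i}e_it_{\eta_{i+1}}$ with $e_i'$. Then $\Theta_i(\bar x,\bar y)$ implies $E(\bar x)=E_i(\bar x,\bar y)$, and Britton's lemma yields
\[
E(\bar x) \in S \iff \bigvee_i \exists \bar y\, \bigl(\Theta_i(\bar x,\bar y) \wedge E_i(\bar x,\bar y) \in S\bigr).
\]
Each $E_i$ has $r-2$ letters $t_\eta$, so induction applies.
\end{proof}

The next lemma describes a long cancellation between two hyperbolic powers. The idea of checking such a cancellation slice by slice with a universal quantifier comes from \cite[Section~5]{FL}. There the slices are computed with the retraction onto the base group. Here we find a substitute for that retraction by a search.

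\begin{lem}\label{lem-strip}
Let $\GG$ be virtually inner. Let $u,v \in H$ be hyperbolic with $\|u\|=\|v\|$, let $p \in \Ax(u)$ and $q \in \Ax(v)$, and let $f(\bar z)$ be an elliptic expression. For $j \in \N$ put
\[
S_j = \{ g \in H \mid gq=p,\ gv^jq = u^{-j}p \}.
\]
One can compute a number $m \ge 1$, an elliptic expression $F(s,\bar z)$ and a Presburger formula $\Phi(s,\bar z)$ such that:
\begin{enumerate}
\item[(a)] $\Phi(s,\bar z)$ implies $u^{ms}f(\bar z)v^{ms} = F(s,\bar z)$;
\item[(b)] $\Phi(s,\bar z)$ holds if $s=0$ or $f(\bar z) \in S_{ms}$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $g \in S_{i+j}$ maps $[q,v^{i+j}q]$ isometrically onto $[p,u^{-i-j}p]$. Since $\|u\|=\|v\|$, it maps $v^iq$ to $u^{-i}p$. Hence
\begin{equation}\label{eq-shift}
g \in S_{i+j} \ \Rightarrow\ g \in S_i \text{ and } u^igv^i \in S_j .
\end{equation}
We claim that there are $m \ge 1$, $c \in H_p$ and $c' \in H_q$ with
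\begin{equation}\label{eq-shadow}
u^mgv^m = cgc' \quad\text{for all } g \in S_m .
\end{equation}
Definition~\ref{def-inner}, applied to $u^{-1}$, gives $m$ and $c \in H_p$ with $u^mku^{-m}=ckc^{-1}$ for all $k \in H_p \cap H_{u^{-m}p}$. If $S_m$ is empty, take $c'=1$. Otherwise fix $g_0 \in S_m$ and put $c' = g_0^{-1}c^{-1}u^mg_0v^m$. Then $c'q = g_0^{-1}c^{-1}p = q$. For $g \in S_m$, the element $k=gg_0^{-1}$ fixes $p$ and $u^{-m}p$, and therefore
\[
u^mgv^m = ckc^{-1}\,u^mg_0v^m = cgc'.
\]
This proves the claim.

We may be unable to verify \eqref{eq-shadow} by an algorithm, but a weaker statement is enough. For a triple $(m,c,c')$ with $m \ge 1$, $c \in H_p$ and $c' \in H_q$, the expression $F(s,\bar z)=c^sf(\bar z)c'^s$ is elliptic. Consider the statement
\begin{equation}\label{eq-test}
\forall s\, \forall \bar z\, \bigl( F(s,\bar z) \in S_m \ \Rightarrow\ u^mF(s,\bar z)v^m = F(s+1,\bar z) \bigr).
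\end{equation}
Here $u^m$ and $v^m$ are coefficients, so Lemma~\ref{lem-elliptic} turns \eqref{eq-test} into a Presburger sentence. We enumerate triples until this sentence is true. By the claim, the search terminates. Let $\Phi(s,\bar z)$ be a Presburger formula for
\[
\forall r<s : F(r,\bar z) \in S_m .
\]

Both (a) and (b) are clear for $s=0$, and we continue by induction. If $\Phi(s+1,\bar z)$ holds, then $u^{ms}f(\bar z)v^{ms}=F(s,\bar z) \in S_m$, and \eqref{eq-test} gives (a) for $s+1$. Now let $f(\bar z) \in S_{m(s+1)}$. By \eqref{eq-shift} we have $f(\bar z) \in S_{ms}$ and $u^{ms}f(\bar z)v^{ms} \in S_m$. So $\Phi(s,\bar z)$ holds by induction, and $F(s,\bar z) \in S_m$ by (a). Thus $\Phi(s+1,\bar z)$ holds.
\end{proof}

We can now prove the transfer theorem.

\begin{thm}\label{thm-main}
Let $\GG$ be a finite graph of groups that is semilinear and virtually inner. Then $H=\pi_1(\GG)$ is knapsack semilinear. It is also knapsack semilinear relative to every vertex group and every edge group.
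\end{thm}

\begin{proof}
Let $S$ be $\{1\}$ or the set of all elements that map a given vertex to a given vertex. We show that $e \in S$ is effectively semilinear for every exponent expression $e$. This suffices, because an edge stabilizer is the intersection of two vertex stabilizers.

We use induction on the number $n$ of powers in $e$ with a hyperbolic base. The case $n=0$ is Lemma~\ref{lem-elliptic}. For $n \ge 1$ write
\[
e = f_0u_1^{x_1}f_1\cdots u_n^{x_n}f_n
\]
with hyperbolic $u_i$ and elliptic expressions $f_i=f_i(\bar z)$. We may assume that all variables of $e$ are distinct. We may also assume that all $u_i$ have the same translation length $\ell$. To achieve this, let $\ell$ be a common multiple of the $\|u_i\|$, distinguish cases according to $x_i$ modulo $\ell/\|u_i\|$, and replace $u_i$ by $u_i^{\ell/\|u_i\|}$. Neither step changes $n$.

\medskip\noindent
\emph{Step 1: A polygon with short gaps.}
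Compute a vertex $p_i \in \Ax(u_i)$ for each $i$. For given values of the variables put
\[
g_i = f_0u_1^{x_1}\cdots u_{i-1}^{x_{i-1}}f_{i-1}, \qquad a_i = g_ip_i, \qquad b_i = g_iu_i^{x_i}p_i .
\]
Then $[a_i,b_i]$ lies on $g_i\Ax(u_i)$ and has length $\ell x_i$. If $c$ fixes a vertex $p$, then $d(o,c^zo) \le 2d(o,p)$ for all $z$. Hence we can compute a bound on $d(o,f_io)$ that does not depend on $\bar z$. We can also compute a bound on $d(o,go)$ for $g \in S$. We have $d(b_i,a_{i+1}) = d(p_i,f_ip_{i+1})$, $a_1=f_0p_1$ and $b_n = ef_n^{-1}p_n$. So we can compute a number $D \in \N$ such that $e \in S$ implies
\begin{equation}\label{eq-gaps}
d(b_i,a_{i+1}) \le D \quad (1 \le i<n), \qquad d(b_n,a_1) \le D .
\end{equation}

\medskip\noindent
\emph{Step 2: Expressions with fewer hyperbolic powers.}
For $1 \le i<n$, apply Lemma~\ref{lem-strip} to $u_i$, $u_{i+1}$, $f_i$ and each of the finitely many pairs $p \in \Ax(u_i)$, $q \in \Ax(u_{i+1})$ with $d(p,p_i) \le 2D$ and $d(q,p_{i+1}) \le 2D$. Call the resulting triples $(m,F,\Phi)$ the \emph{moves at $i$}. The only move at $i \in \{0,n\}$ has $m=1$, $F=f_i$, and the formula $s=0$ for $\Phi$. Let $M$ be the largest $m$ in any move.

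A \emph{choice} consists of an index $1 \le i \le n$, a number $0 \le r \le 6D+2+2M$, a move $(m,F,\Phi)$ at $i-1$, and a move $(m',F',\Phi')$ at $i$. For each choice let $e'$ arise from $e$ by the replacement
\[
u_{i-1}^{x_{i-1}}\,f_{i-1}\,u_i^{x_i}\,f_i\,u_{i+1}^{x_{i+1}} \ \longmapsto\ u_{i-1}^{x'}\,F(s,\bar z)\,u_i^r\,F'(s',\bar z)\,u_{i+1}^{x''} ,
\]
with new variables $x',x'',s,s'$. Let $\Psi$ be the conjunction of $\Phi(s,\bar z)$, $\Phi'(s',\bar z)$ and
\[
x_{i-1}=x'+ms, \qquad x_i = ms+r+m's', \qquad x_{i+1}=m's'+x''.
\]
For $i=1$ we omit the power and the equation with index $i-1$, and for $i=n$ those with index $i+1$. Since $u_i^r$ is a coefficient, $e'$ has $n-1$ hyperbolic powers. By Lemma~\ref{lem-strip}(a), $\Psi$ implies that $e$ and $e'$ have the same value.

In Step 3 we show that, whenever $e \in S$, the formula $\Psi$ of some choice can be satisfied by suitable values of the new variables. Then
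\[
e \in S \iff \bigvee_{\text{choices}} \exists x',x'',s,s'\, (\Psi \wedge e' \in S),
\]
and the theorem follows by induction.

\medskip\noindent
\emph{Step 3: Every solution is covered.}
Fix values of the variables with $e \in S$. Put $w_0=w_n=a_1$ and $w_i=b_i$ for $0<i<n$. By \eqref{eq-gaps}, we have $d(w_{i-1},a_i) \le D$ and $d(w_i,b_i) \le D$ for $1 \le i \le n$. Define $\gamma_0,\ldots,\gamma_n$ as in Lemma~\ref{lem-tree}(b). We claim that for every $0 \le i \le n$ there are a number $J_i \in \N$ and a move $(m,F,\Phi)$ at $i$ such that
\begin{itemize}
\item $\gamma_i \le \ell J_i+2D+\ell$,
\item $J_i \le \min\{x_i,x_{i+1}\}$ if $0<i<n$, and
\item $\Phi(s,\bar z)$ holds whenever $ms \le J_i$.
\end{itemize}

If $\gamma_i \le 2D$, take $J_i=0$ and any move. Otherwise $0<i<n$. Delete $D$ edges at both ends of $[w_i,w_{i-1}] \cap [w_i,w_{i+1}]$. Let $\sigma$ be the remaining segment, oriented away from $w_i$, and let $w$ be its first vertex. By Lemma~\ref{lem-tree}(a), $\sigma$ is an oriented subsegment of both $[b_i,a_i]$ and $[a_{i+1},b_{i+1}]$. Hence $J_i = \lfloor(\gamma_i-2D)/\ell\rfloor$ has the first two properties. Put
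\[
h = g_iu_i^{x_i}, \qquad p = h^{-1}w \in \Ax(u_i), \qquad q = g_{i+1}^{-1}w \in \Ax(u_{i+1}).
\]
Then $d(p,p_i)=d(w,b_i) = D$ and $d(q,p_{i+1})=d(w,a_{i+1}) \le 2D$, so $(p,q)$ defines a move at $i$. For $0 \le j \le J_i$, the vertex of $\sigma$ at distance $j\ell$ from $w$ equals both $hu_i^{-j}p$ and $g_{i+1}u_{i+1}^jq$. As $g_{i+1}=hf_i$, we get $f_iu_{i+1}^jq=u_i^{-j}p$ for all these $j$. The third property now follows from Lemma~\ref{lem-strip}(b). This proves the claim.

By Lemma~\ref{lem-tree}(b) there is an index $i$ with
\[
\ell x_i \le d(w_{i-1},w_i)+2D \le \gamma_{i-1}+\gamma_i+2D \le \ell(J_{i-1}+J_i)+6D+2\ell .
\]
So we can pick natural numbers $j \le J_{i-1}$ and $j' \le J_i$ with $0 \le x_i-j-j' \le 6D+2$. Take the moves at $i-1$ and $i$ from the claim, and put
\[
s=\lfloor j/m\rfloor, \qquad s'=\lfloor j'/m'\rfloor, \qquad r=x_i-ms-m's'.
\]
Then $0 \le r \le 6D+2+2M$, and $\Phi(s,\bar z)$ and $\Phi'(s',\bar z)$ hold. Moreover, $x'=x_{i-1}-ms$ and $x''=x_{i+1}-m's'$ are non-negative where they occur. Thus $\Psi$ is satisfied.
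\end{proof}

The ``if'' direction of the next statement is the main theorem of \cite{FL}.

\begin{cor}
Let $G$ be f.g. The group $H = \langle G,t \mid t^{-1}at=a\ (a \in A)\rangle$ is knapsack semilinear if and only if $G$ is knapsack semilinear relative to $\{1\}$ and to $A$. In that case $H$ is also knapsack semilinear relative to $G$ and to $A$.
\end{cor}

\begin{proof}
Under the hypothesis on $G$ the graph of groups is semilinear. It is virtually inner by Lemma~\ref{lem-inner}(a), since $t \mapsto 1$ defines a retraction onto $G$. Conversely, $G$ is a subgroup of $H$, and $g \in G$ lies in $A$ if and only if $t^{-1}gtg^{-1}=1$.
\end{proof}

Together with Lemmas~\ref{lem-semilinear} and \ref{lem-inner}, the theorem also applies to arbitrary isomorphisms $\varphi$.

\begin{cor}
Let $G$ be knapsack semilinear, and let each of $A$ and $B$ be of one of the types (i)--(iii) from Lemma~\ref{lem-semilinear}. If the HNN-extension \eqref{eq-HNN} is virtually inner, for instance if all sufficiently long segments of $T$ have finite stabilizers, then it is knapsack semilinear.
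\end{cor}

\section{Polycyclic edge groups}

\subsection{Strongly balanced groups}

An element $u$ \emph{commensurates} a subgroup $K$ if $K \cap uKu^{-1}$ has finite index in $K$ and in $uKu^{-1}$.

\begin{defi}\label{def-balanced}
A group $H$ is \emph{strongly balanced} if the following holds for every f.g.~free abelian subgroup $K$ and every $u \in H$ that commensurates $K$: some $u^m$ with $m \ge 1$ centralizes a finite-index subgroup of $K$.
\end{defi}

This property passes to subgroups. For cyclic $K$ it says that $u^{-1}a^iu=a^j$ implies $|i|=|j|$ when $a$ has infinite order, which is Wise's notion of a balanced group \cite{Wis00}. Conditions of this kind in higher rank were studied in connection with biautomaticity by Leary and Minasyan \cite{LM} and Valiunas \cite{Val}.

\begin{thm}\label{thm-undec}
Let $H$ be a f.g.~group that is not strongly balanced. Then solvability of systems of exponent equations over $H$ is undecidable, so $H$ is not knapsack semilinear. Moreover, some direct power $H^n$ has an undecidable knapsack problem.
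\end{thm}

The proof is independent of the rest of the paper and is given in Section~\ref{sec-proof}.

\begin{lem}\label{lem-polycyclic}
A strongly balanced virtually polycyclic group $P$ is virtually abelian.
\end{lem}

\begin{proof}
We use induction on the Hirsch length. If $P$ is infinite, we pass to a finite-index subgroup and assume $P = P' \rtimes \langle u\rangle$ with $u$ of infinite order. By induction, $P'$ has a characteristic free abelian subgroup $K$ of finite index. Some $u^m$ centralizes a finite-index subgroup $K'$ of $K$. Then $\langle K',u^m\rangle$ is abelian and has finite index in $P$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm-dichotomy}
Let $\GG$ be a finite graph of knapsack semilinear groups with virtually polycyclic edge groups. More generally, let $\GG$ be any semilinear graph of groups such that every axis in $T$ contains a segment with a virtually polycyclic stabilizer. The following are equivalent for $H=\pi_1(\GG)$:
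\begin{enumerate}
\item $H$ is knapsack semilinear.
\item Solvability of systems of exponent equations over $H$ is decidable.
\item $H$ is strongly balanced.
\item The condition of Definition~\ref{def-balanced} holds whenever $u$ is hyperbolic and $K$ fixes an edge of $\Ax(u)$.
\item $\GG$ is virtually inner.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem-semilinear}(i), the first hypothesis is a special case of the second. The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are clear. Theorem~\ref{thm-undec} gives (2)$\Rightarrow$(3), and Theorem~\ref{thm-main} gives (5)$\Rightarrow$(1).

Assume (4). Let $u$ be hyperbolic, let $p \in \Ax(u)$, and put $K_n=H_p \cap H_{u^np}$ for $n \ge 1$. These groups form a descending chain with
\[
K_{n+1}=K_n \cap uK_nu^{-1}.
\]
For large $n$, the segment $[p,u^np]$ contains a translate of the segment from the hypothesis, so $K_n$ is virtually polycyclic. The group $H_p$ is knapsack semilinear, hence strongly balanced by Theorem~\ref{thm-undec}. So $K_n$ is f.g.~virtually abelian by Lemma~\ref{lem-polycyclic}. Choose $N$ such that these groups have the same rank for all $n \ge N$. Then $K_{N+1}$ has finite index in $K_N$ and in $uK_Nu^{-1}$. Hence $u$ commensurates $K_N$ and each of its finite-index subgroups.

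By (4), some $u^r$ with $r \ge 1$ centralizes a finite-index subgroup $K'$ of $K_N$. Since $K'$ fixes $p$, it fixes $u^{rj}p$ for all $j \in \Z$. So $K'$ lies in the pointwise stabilizer $K^*$ of $\Ax(u)$. As $K^* \le K_n$ for all $n$, the chain becomes constant. Let $P$ be its final value. Then $P \le uPu^{-1}$, and both groups contain $K^*=uK^*u^{-1}$ with the same finite index. Hence $u$ normalizes $P$.

Let $Z \le K'$ be an abelian normal subgroup of finite index in $P$. Choose a multiple $r'$ of $r$ such that the automorphism $\psi(g)=u^{-r'}gu^{r'}$ of $P$ induces the identity on $P/Z$. It also fixes $Z$ pointwise. Therefore $\delta(g)=\psi(g)g^{-1}$ defines a $1$-cocycle $P/Z \to Z$, and $\psi^j(g)=\delta(g)^jg$ for all $j \ge 1$. The number $|P/Z|$ annihilates $H^1(P/Z,Z)$, so $\psi^{|P/Z|}$ is conjugation by an element of $Z \le H_p$. Definition~\ref{def-inner} is thus satisfied by every multiple $m$ of $r'|P/Z|$ that is so large that $K_m=P$.
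\end{proof}

\subsection{Applications}

For virtually cyclic edge groups the criterion becomes explicit. The comparison of exponents along an axis in the following proof is familiar from the study of balanced groups; see Button \cite{But}.

\begin{cor}\label{cor-cyclic}
Let $G$, $G_1$ and $G_2$ be knapsack semilinear.
\begin{enumerate}
\item[(a)] Every amalgamated product $G_1 *_A G_2$ with $A$ virtually cyclic is knapsack semilinear.
\item[(b)] Let $A \le G$ be virtually cyclic and let $a \in A$ have infinite order. The HNN-extension \eqref{eq-HNN} is knapsack semilinear if and only if $g^{-1}a^ig=\varphi(a)^j$ with $g \in G$ and $i,j \in \Z$ implies $|i|=|j|$.
\end{enumerate}
\end{cor}

\begin{proof}
If the condition in (b) fails, then $a^i$ and $a^j$ are conjugate in $H$ with $|i| \ne |j|$, and Theorem~\ref{thm-undec} applies. For the remaining claims we check condition (4) of Theorem~\ref{thm-dichotomy}. It is trivial for finite $A$. So let $a \in A$ have infinite order. Passing to a power, we may assume that $\langle a\rangle$ is normal in $A$.

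Every unoriented edge of $T$ has the form $\epsilon=h\epsilon_*$, where $\epsilon_*$ is a fixed edge with stabilizer $A$. The element $a_\epsilon=hah^{-1}$ is well defined up to inversion. If $\epsilon$ and $\epsilon'$ share a vertex, then
\begin{equation}\label{eq-match}
a_\epsilon^i=a_{\epsilon'}^j \ \Rightarrow\ |i|=|j| .
\end{equation}
To see this, translate the common vertex so that its stabilizer is $G_1$, $G_2$ or $G$. Within this group, each of $a_\epsilon$ and $a_{\epsilon'}$ is conjugate to $a^{\pm1}$ or, in case (b), to $\varphi(a)^{\pm1}$. If both are of the same kind, we use that the vertex group is strongly balanced by Theorem~\ref{thm-undec}. Otherwise we use the hypothesis in (b).

Now let a hyperbolic $u$ commensurate a non-trivial free abelian group $K$ that fixes an edge $\epsilon$ of $\Ax(u)$. The infinite cyclic group $K \cap uKu^{-1}$ fixes all edges from $\epsilon$ to $u\epsilon$. So it contains an element $k \ne 1$ that is a power of $a_{\epsilon'}$ for each of these edges $\epsilon'$. By \eqref{eq-match}, all the exponents have the same absolute value. Hence $k=a_\epsilon^n=ua_\epsilon^{\pm n}u^{-1}$ for some $n$, and $u^2$ centralizes the finite-index subgroup $\langle k\rangle$ of $K$.
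\end{proof}

For example, $\BS(i,j)$ with $i,j \ne 0$ is knapsack semilinear if $|i|=|j|$, and in all other cases solvability of systems of exponent equations is undecidable in it.

\begin{cor}
Let $M$ be a closed orientable $3$-manifold. If no prime summand of $M$ has the geometry $\mathrm{Nil}$ or $\mathrm{Sol}$, then $\pi_1(M)$ is knapsack semilinear. Otherwise solvability of systems of exponent equations over $\pi_1(M)$ is undecidable.
\end{cor}

\begin{proof}
By the closure under free products and f.g.~subgroups we may assume that $M$ is prime. We use geometrization and the standard facts collected in \cite{AFW}.

For the geometries $\mathrm{Nil}$ and $\mathrm{Sol}$, the group is virtually polycyclic but not virtually abelian, and Lemma~\ref{lem-polycyclic} and Theorem~\ref{thm-undec} apply. For $S^3$, $S^2\times\mathbb{R}$, $\mathbb{E}^3$ and $\mathbb{H}^3$, the group is virtually abelian or hyperbolic.

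For $\mathbb{H}^2\times\mathbb{R}$ and $\widetilde{\mathrm{SL}}_2$, a finite-index subgroup is a central extension, with kernel $\Z$, of an orientable surface group of genus at least two. Cut the surface along an essential separating simple closed curve. This splits the extension over $\Z^2$, with vertex groups of the form $F \times \Z$ for free groups $F$. The curve generates a malnormal subgroup of the surface group, so segments of length two have central stabilizers. Lemmas~\ref{lem-semilinear}(i) and \ref{lem-inner}(b) allow us to apply Theorem~\ref{thm-main}.

If $M$ is not geometric, its JSJ decomposition has edge groups $\Z^2$. Each vertex group is virtually $F \times \Z$ or is the group of a cusped finite-volume hyperbolic manifold. The latter groups are virtually special \cite{Wis21}, so all vertex groups are knapsack semilinear. Since $M$ is not finitely covered by a torus bundle, all sufficiently long segments of the Bass--Serre tree have trivial stabilizers by a result of Wilton and Zalesskii \cite{WZ}. We conclude as before.
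\end{proof}

This includes the $\widetilde{\mathrm{SL}}_2$-manifolds and the graph manifolds without a non-positively curved metric, whose groups are not virtually special; see \cite{AFW}.

\begin{cor}\label{cor-fbc}
If $\psi$ is a polynomially growing automorphism of a f.g.~free group $F$, then $F \rtimes_\psi \Z$ is knapsack semilinear.
\end{cor}

\begin{proof}
We may replace $\psi$ by a power. By \cite{BFH}, we can then represent it by a map $f$ on a finite connected graph with edges $E_1,\ldots,E_n$, such that $f$ fixes all vertices and $f(E_i)=v_iE_iw_i$ for loops $v_i,w_i$ in $E_1\cup\cdots\cup E_{i-1}$. Build the mapping torus of $f$ by starting with one circle per vertex and adding the edges in order. The edge $E_i$ contributes an annulus. Both of its boundary curves are attached along loops of degree one with respect to the projection of the mapping torus to the circle.

Each step is therefore an amalgamated product over $\Z$ or an HNN-extension over $\Z$. In the second case, a homomorphism to $\Z$ maps both $a$ and $\varphi(a)$ to $1$. So Corollary~\ref{cor-cyclic} applies in each step.
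\end{proof}

\begin{rem}
A mapping torus of an exponentially growing automorphism of $F$ is hyperbolic relative to mapping tori of polynomially growing automorphisms \cite{DL}. By \cite[Corollary~D]{BB}, a relatively hyperbolic group has semilinear solution sets if its peripheral subgroups do. Corollary~\ref{cor-fbc} thus implies that exponent equations have semilinear solution sets in every group $F \rtimes \Z$. We make no claim about effectivity in this generality.
\end{rem}

\begin{cor}
There is a CAT(0) group with an undecidable knapsack problem.
\end{cor}

\begin{proof}
Leary and Minasyan \cite{LM} showed that
\[
L=\langle a,b,t \mid ab=ba,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle
\]
is a CAT(0) group. The element $t$ commensurates $\langle a,b\rangle \cong \Z^2$ and acts with the eigenvalues $(3\pm4\sqrt{-1})/5$, which are not roots of unity. So $L$ is not strongly balanced. Its direct powers are CAT(0) groups, and Theorem~\ref{thm-undec} applies.
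\end{proof}

\subsection{Limits of the results}\label{sec-limits}

\begin{exa}
The matrices
\[
r=\begin{pmatrix}1&0\\0&-1\end{pmatrix}, \qquad r'=\begin{pmatrix}1&1\\0&-1\end{pmatrix}
\]
have order two, and $rr'$ has infinite order. Put $G=\Z^2\rtimes\langle r\rangle$ and $G'=\Z^2\rtimes\langle r'\rangle$. These groups are virtually abelian, but $G *_{\Z^2} G'$ is not strongly balanced. So Corollary~\ref{cor-cyclic}(a) fails over $\Z^2$. The HNN-extension of $G$ with $A=B=\Z^2$ and $\varphi=r'$ is not strongly balanced either. So the theorem of \cite{FL} becomes false if the identity is replaced by an involution.
\end{exa}

\begin{exa}
The implication (3)$\Rightarrow$(1) of Theorem~\ref{thm-dichotomy} fails for metabelian edge groups. We use a variant of Baumslag's group \cite{Bau}. Let $G=\mathbb{F}_2[X^{\pm1}]\rtimes\langle s\rangle$ be the lamplighter group, where $s$ acts as multiplication by $X$. It is knapsack semilinear, as this property is preserved by wreath products \cite{GKLZ}. Let $\varphi$ fix $s$ and multiply polynomials by $1+X$. Then $A=G$, and $B=\varphi(G)$ has index two. The graph of groups is semilinear by Lemma~\ref{lem-semilinear}(ii), and
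\[
H=\mathbb{F}_2[X^{\pm1},(1+X)^{-1}]\rtimes\langle s,t\rangle, \qquad \langle s,t\rangle \cong \Z^2 .
\]
The projection $H \to \Z^2$ is injective on every free abelian subgroup $K$. If $k$ and $u^{-1}ku$ both lie in $K$, they have the same image and are therefore equal. So $H$ is strongly balanced.

Let $a \in G$ be the polynomial $1$. The equation $t^{-x}at^x=as^{-y}as^y$ says that $(1+X)^x=1+X^y$. Its solution set $\{(2^n,2^n) \mid n \in \N\}$ is not semilinear.
\end{exa}

\begin{rem}
The same implication fails for free edge groups. Bondarenko \cite{Bon} found an exponent equation with the solution set $\{(0,0,0,0)\}\cup\{(9^n,9^n,9^n,9^n) \mid n \in \N\}$ in a torsion-free group that acts simply transitively on the vertices of a product of two regular trees. The action on one factor exhibits this group as the fundamental group of a finite graph of f.g.~free groups with edge groups of finite index. The group is biautomatic \cite{NR}. It is therefore strongly balanced, because in a biautomatic group the commensurator of a f.g.~abelian subgroup $K$ has finite image in the abstract commensurator of $K$ \cite{Val}.

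The implication (1)$\Rightarrow$(5) also fails for free edge groups. A hyperbolic group $F\rtimes\Z$ with $F$ free of rank at least two is knapsack semilinear, but as an HNN-extension of $F$ it is not virtually inner.
\end{rem}

\section{Proof of Theorem~\ref{thm-undec}}\label{sec-proof}

Let $K$ and $u$ violate Definition~\ref{def-balanced}; in particular $K \ne 1$. Call a relation on $\N$ \emph{definable} if it is a projection of the solution set of a finite system of exponent equations over $H$. Definable relations are closed under conjunction and existential quantification. Using powers of a non-trivial element of $K$, we can define linear equations and inequalities. We may also use variables that range over a subgroup of $K$ with basis $k_1,\ldots,k_l$: such a variable stands for the expression $\prod_i k_i^{y_i}(k_i^{-1})^{y_i'}$. In this sense the relation
\[
R(x,y,z) :\iff u^{-x}yu^x=z \qquad (x \in \N,\ y,z \in K)
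\]
is definable. Our goal is to define multiplication on $\N$.

View $K$ as a lattice in $V=K\otimes\Q$, and let $K_1=K\cap uKu^{-1}$. The map $y \mapsto u^{-1}yu$ on $K_1$ extends to some $\theta \in \mathrm{GL}(V)$, and
\begin{equation}\label{eq-theta}
y,\theta y,\ldots,\theta^{x-1}y \in K_1 \ \Rightarrow\ u^{-x}yu^x=\theta^xy \qquad (y \in K).
\end{equation}
For fixed $x$, the premise holds on a finite-index subgroup of $K$. This has two consequences. First, $R(x,y,z)$ implies $z=\theta^xy$, as one sees by passing to a multiple of $y$. Second, $\theta$ has infinite order, since $\theta^m=1$ would make $u^m$ centralize a finite-index subgroup of $K$.

\medskip\noindent
\emph{Case 1: All eigenvalues of $\theta$ are roots of unity.}
Then some $\theta^m$ is unipotent and different from the identity. Choose $w \in V$ such that $w'=(\theta^m-1)w \ne 0$ and $\theta^mw'=w'$. After scaling $w$, we have $\theta^jw,\theta^jw' \in K_1$ for $0 \le j<m$. In multiplicative notation, \eqref{eq-theta} gives $u^{-m}wu^m=ww'$ and $u^{-m}w'u^m=w'$. Hence
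\[
c=ab \iff u^{-ma}w^bu^{ma}=w^bw'^c .
\]
This is the way multiplication arises in the Heisenberg group; compare \cite{KLZ}.

\medskip\noindent
\emph{Case 2: Some eigenvalue $\alpha$ of $\theta$ is not a root of unity.}
For $\BS(1,2)$, Ganardi and Lohrey used a theorem of B\"uchi and Senger on the function $x\cdot 2^y$; see \cite[Theorem~E.1]{BGZ}. We need an argument for an arbitrary algebraic number $\alpha$. It rests on the congruence $(1+\mu)^a\equiv1+a\mu \pmod{\mu^2}$, a classical device in work on Hilbert's tenth problem.

Let $E=\Q(\alpha)$ have degree $d$ and ring of integers $\OO$. There is a non-zero vector in $V$ that is annihilated by the minimal polynomial of $\alpha$, evaluated at $\theta$. We identify the $\theta$-invariant subspace generated by this vector with $E$, so that $\theta$ acts as multiplication by $\alpha$. We scale the identification so that $\OO \subseteq K_1$.

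Write $\alpha\OO=\mathfrak{a}\bb^{-1}$ with coprime integral ideals $\mathfrak a$ and $\bb$. For $y \in \OO$ we have $\alpha^xy \in \OO$ if and only if $y \in \bb^x$. In that case $\alpha^jy \in \OO$ for all $0 \le j \le x$. By \eqref{eq-theta}, it follows that
\[
R(x,y,z) \iff z=\alpha^xy \qquad (y,z \in \OO).
\]

For $n \ge 1$ put $\mu=\alpha^n-1 \ne 0$ and $I_n=\mu\bb^n$. This is an ideal of $\OO$. It is coprime to $\bb$, because $\mu$ and $\alpha^n$ have the same valuation at each prime dividing $\bb$. Hence $\mu(I_n\cap\bb^n)=I_n^2$, and for $w \in \OO$ we get
\begin{align*}
w \in I_n &\iff \exists y \in \OO : R(n,y,y+w),\\
w \in I_n^2 &\iff \exists y \in I_n : R(n,y,y+w).
\end{align*}
So both conditions are definable relations in $n$ and $w$. Let $\OO'$ be the ring of elements of $E$ that are integral at all primes not dividing $\bb$. Then $\alpha \in \OO'$, and comparing valuations gives $\mu^j\OO'\cap\OO=I_n^j$ for $j=1,2$.

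We claim that the following relation on natural numbers, with $n \ge 1$, is definable:
\[
Q(n,x,b,c) :\iff (\alpha^x-1)b \equiv (\alpha^n-1)c \pmod{\mu^2\OO'}.
\]
Indeed, it is equivalent to the existence of $b',b'',c',c'' \in \OO$ with
\begin{gather}
b'-b \in I_n^2, \qquad c'-c \in I_n^2, \qquad R(x,b',b''), \qquad R(n,c',c''), \label{eq-crt}\\
(b''-b')-(c''-c') \in I_n^2 . \label{eq-cong}
\end{gather}
By the Chinese remainder theorem, \eqref{eq-crt} always has a solution with $b' \in \bb^x$ and $c' \in \bb^n$. For any solution of \eqref{eq-crt}, the element in \eqref{eq-cong} lies in $\OO$ and is congruent to $(\alpha^x-1)b-(\alpha^n-1)c$ modulo $\mu^2\OO'$. This proves the claim.

Now consider the definable relation
\[
P(n,a,b,c) :\iff \exists x\, \bigl(Q(n,x,1,a)\wedge Q(n,x,b,c)\bigr).
\]
If $c=ab$, then $P(n,a,b,c)$ holds with $x=na$, because $\alpha^{na}-1\equiv a\mu \pmod{\mu^2\OO'}$. Conversely, $P(n,a,b,c)$ implies $\mu(ab-c) \in \mu^2\OO'$, and hence
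\begin{equation}\label{eq-mod}
ab-c \in I_n .
\end{equation}

To turn this congruence into an equality, we need ideals $I_j$ of large norm. Let $\beta_1,\ldots,\beta_d$ be the conjugates of $\alpha$; none of them is a root of unity. We have
\[
N(I_j)=N(\bb)^j\prod_{i=1}^d|\beta_i^j-1| .
\]
The number $\Lambda=N(\bb)\prod_i\max\{1,|\beta_i|\}$ is greater than $1$. Otherwise $\alpha$ would be a non-zero algebraic integer with all conjugates in the closed unit disc, hence a root of unity by Kronecker's theorem. Choose $\varepsilon>0$ such that
\begin{itemize}
\item $\varepsilon \le 1-\min\{|\beta_i|,|\beta_i|^{-1}\}$ whenever $|\beta_i| \ne 1$, and
\item $2\varepsilon \le |\beta_i^j-1|$ whenever $|\beta_i|=1$ and $1 \le j \le d$.
\end{itemize}
Let $n \ge 1$, and consider the inequality $|\beta_i^j-1| \ge \varepsilon\max\{1,|\beta_i|\}^j$ for $n \le j \le n+d$. If $|\beta_i| \ne 1$, it holds for all these $j$. If $|\beta_i|=1$, it fails for at most one $j$, since the points $\beta_i^j$ have pairwise distance at least $2\varepsilon$. There are $d+1$ values of $j$ and only $d$ conjugates. So for some $j$ all $d$ inequalities hold, and then $N(I_j) \ge \varepsilon^d\Lambda^n$.

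Fix $n_0 \ge 1$ such that $\varepsilon^d\Lambda^n>n^{2d}$ for all $n \ge n_0$. Then
\[
c=ab \iff \exists n\, \Bigl( n \ge \max\{n_0,a,b,c\} \ \wedge \bigwedge_{j=n}^{n+d}P(j,a,b,c)\Bigr).
\]
The direction from left to right was shown above. If the right side holds, then by \eqref{eq-mod} the integer $ab-c$ lies in an ideal of norm greater than $n^{2d}$. Its own norm has absolute value $|ab-c|^d \le n^{2d}$. So it is zero. This completes Case 2.

\medskip
In both cases addition and multiplication on $\N$ are definable. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every recursively enumerable subset of $\N$ is definable. So there is a fixed system $e_1=\cdots=e_r=1$ over $H$ for which it is undecidable, given $k \in \N$, whether it has a solution with $x_1=k$. As $x_1=k$ can be written as an exponent equation, solvability of systems is undecidable.

For the last statement we use the direct product construction from \cite{KLZ}. Give all occurrences of variables in the system different names. The original identifications and the condition $x_1=k$ then become a fixed number $s$ of linear equations. Place $e_i$ in the $i$-th factor of $H^r\times\Z^s$ and multiply these expressions. For each variable, multiply its base by the vector in $\Z^s$ of its coefficients in the linear equations, and append the vector of constant terms as a last factor. The result is a single equation with pairwise distinct variables that is equivalent to the system. Since $H^r\times\Z^s$ embeds in $H^{r+s}$, the knapsack problem for $H^{r+s}$ is undecidable. \qed

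\end{document}
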